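\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}[1]{\,\mathrm d#1}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\indic}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cl}{\mathrm{cl}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Ding--Song--Sun inequality via a cluster coupling}
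\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
We strengthen the Ding--Song--Sun inequality to a coupling and remove the
assumptions of evenness, ferromagnetism and scalar spins. Two Gibbs measures
that differ in their external fields can be coupled so that their
disagreement is bounded pointwise by the ghost cluster of an even
ferromagnet with no background field. The only condition on the single-site
measures is a one-site inequality, which for smooth potentials is equivalent
to a bound on the modulus of convexity. With the Ising model as the
ferromagnet, the coupling extends to pair interactions on arbitrary compact
spin spaces. This gives uniqueness on $\mathbb Z^d$ for all
nearest-neighbor interactions no stronger than the critical Ising one, which
is optimal. We also show that the Ding--Song--Sun inequality fails in the
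abstract GHS class $\mathcal G_-$ of Ellis, Monroe and Newman.
\end{abstract}

\section{Introduction and main results}

The inequality of Ding, Song and Sun \cite{DSS23} states that the
magnetizations of a ferromagnetic Ising model satisfy
\begin{equation}
\label{eq:dss}
 m_o(g+h)-m_o(g-h)\leq 2m_o(h)
\end{equation}
for every field $g$ and every field $h\geq0$. Abdelghani, Bauerschmidt,
Bodineau and Dagallier \cite{ABBD26} and Ho \cite{Ho26} extended
\eqref{eq:dss} to scalar ferromagnets whose potentials are even and have a
convex derivative on the positive half-line. We show that symmetry and
ferromagnetism are needed only for the model on the right of
\eqref{eq:dss}. The model on the left may have vector spins, asymmetric
potentials and frustrated couplings. Moreover, the comparison holds
pointwise under a coupling, and \eqref{eq:dss} follows by taking
expectations. It is natural to ask whether \eqref{eq:dss} itself holds in
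the whole class $\mathcal G_-$ for which Ellis, Monroe and Newman
\cite{EMN76} proved the GHS inequality, a case left aside in \cite{Ho26}.
We show that it does not.

The argument has two stages. First we compare magnetizations, using a
matrix-valued rank-one interpolation and a maximum principle in two spatial
points. This comparison orders the drifts of three stochastic
localizations, one for each of the two Gibbs measures and one for the
ferromagnet. In the second stage we couple these processes by reflection.
Each such step reveals one ghost edge of the ferromagnet. For Ising
ferromagnets a single jump replaces the diffusion, and the spin space can
then be arbitrary.

\paragraph{Related work.}
The double induction used throughout is that of \cite{DSS23}, and
Section~\ref{sec:general} uses the same mixture weight as their proof. The
maximum principle for a cooperative system of deficits comes from
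\cite{ABBD26,Ho26}. The interpolation in Section~\ref{sec:means}, including
the choice of weights, is adapted from \cite{Ho26}. Moduli of convexity and
their propagation by a two-point maximum principle are due to Andrews and
Clutterbuck \cite{AC11}; Conforti \cite{Con24} obtained related estimates by
the reflection coupling of \cite{LR86}.
Proposition~\ref{prop:examples}(c) is a variant of their results.
Stochastic localization is due to Eldan \cite{Eld13}, and we use it in the
form given in \cite{EM22}.

Van den Berg and Maes \cite{vdBM94} dominated disagreements by independent
percolation. Newman \cite{New94} compared zero-field spin glasses with the
ferromagnetic random-cluster model. Efthymiou and Zampetakis
\cite[Appendix~A.5]{EZ26} bound covariances of signed Ising models in a
field by those of the zero-field ferromagnet, on the blocks that arise in
their study of sparse random graphs. To our knowledge, the domination by a
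ghost cluster proved here is new even for the ferromagnetic Ising model in
a field of mixed signs.

\subsection{Setting and statements}

Let $V$ be a finite ordered set and let $N\geq1$. Each $v\in V$ carries a
probability measure $\nu_v$ on $\R^N$. Each pair $u\neq v$ carries a real
$N\times N$ matrix $J_{uv}=J_{vu}^{\mathsf T}$. For $f\in(\R^N)^V$, put
\[
 \mu_f(\dd x)=\frac1{Z(f)}
 \exp\Big\{\sum_{u<v}x_u\cdot J_{uv}x_v+\sum_vf_v\cdot x_v\Big\}
 \prod_v\nu_v(\dd{x_v}).
\]
The \emph{reference ferromagnet} has even probability measures $\theta_v$
on $\R$ and couplings $K_{uv}=K_{vu}\geq0$. For $h\in\R^V$, its Gibbs
measure is
\[
 \bar\mu_h(\dd z)=\frac1{\bar Z(h)}
 \exp\Big\{\sum_{u<v}K_{uv}z_uz_v+\sum_vh_vz_v\Big\}
 \prod_v\theta_v(\dd{z_v}).
\]
We write $m_o(f)$ and $\bar m_o(h)$ for the means of $x_o$ and $z_o$. The
symbol $\abs{\cdot}$ is the Euclidean norm, $\norm{\cdot}$ is the operator
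norm, and $e_v$ is the coordinate vector of $v$ in $\R^V$.

For $h\geq0$, sample $z$ from $\bar\mu_h$ and add a ghost vertex. Given $z$,
open edges independently: the edge $uv$ with probability
$(1-e^{-2K_{uv}z_uz_v})_+$, and the edge from $v$ to the ghost with
probability $(1-e^{-2h_vz_v})_+$. The \emph{ghost cluster} $\mathcal C$ is
the set of $v\in V$ joined to the ghost by an open path. Let $\pi_h$ be the
law of
\[
 Y=(z_v\indic_{\{v\in\mathcal C\}})_{v\in V}\in[0,\infty)^V.
\]
Given the absolute values of the spins, this is the Edwards--Sokal coupling
\cite{ES88}. Clusters not attached to the ghost have symmetric signs, so
\begin{equation}
\label{eq:ES}
 \E Y_o=\bar m_o(h).
\end{equation}

For a compactly supported measure $\nu$ on $\R^N$ and a symmetric matrix
$Q$, let $m^\nu_Q(f)$ be the mean of the probability measure proportional to
$e^{f\cdot x-x\cdot Qx/2}\nu(\dd x)$.

\begin{definition}
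\label{def:dom}
Let $\nu$ on $\R^N$ and $\theta$ on $\R$ be compactly supported probability
measures, with $\theta$ even. We say that $\theta$ \emph{dominates} $\nu$ if
\begin{equation}
\label{eq:dom}
 \abs{m^\nu_Q(f^+)-m^\nu_Q(f^-)}
 \leq2m^\theta_t\big(\tfrac12\abs{f^+-f^-}\big)
\end{equation}
for all $t\geq0$, all symmetric $Q\geq tI$ and all $f^\pm\in\R^N$. For
general supports, we require this of the normalized restrictions to
$\{\abs x\leq M\}$ and $[-M,M]$, for all large $M$.
\end{definition}

\begin{proposition}
\label{prop:examples}
\leavevmode
\begin{enumerate}
\item[(a)] Let $0<a\leq\infty$, and let $U\in C^1((-a,a))$ be even with $U'$
convex on $[0,a)$. A probability measure proportional to
$\indic_{\{\abs z<a\}}e^{-U(z)}\dd z$ dominates itself.
\item[(b)] The measure $\frac12(\delta_{-R}+\delta_R)$ dominates every $\nu$
whose support has diameter at most $2R$.
\item[(c)] Let $\nu\propto e^{-P(x)}\dd x$ and $\theta\propto e^{-U(z)}\dd z$,
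with $P\in C^2(\R^N)$ and $U\in C^2(\R)$ even. Then $\theta$ dominates $\nu$
if and only if
\begin{equation}
\label{eq:modulus}
 \big(\nabla P(x)-\nabla P(y)\big)\cdot\frac{x-y}{\abs{x-y}}
 \geq2U'\big(\tfrac12\abs{x-y}\big)\qquad(x\neq y).
\end{equation}
\item[(d)] If $U\in C^2(\R)$ is even and $U'$ is convex on $[0,\infty)$,
then $P(x)=U(\abs x)$ satisfies \eqref{eq:modulus} for every $N$.
\end{enumerate}
\end{proposition}

\begin{theorem}[Cluster coupling]
\label{thm:main}
Assume that $\theta_v$ dominates $\nu_v$ for every $v$, that
$\norm{J_{uv}}\leq K_{uv}$ for all $u\neq v$, and that $Z$ and $\bar Z$ are
finite at all fields. Let $f^\pm$ and $h$ satisfy
$\abs{f_v^+-f_v^-}\leq2h_v$ for every $v$. Then there is a coupling of
$X^+\sim\mu_{f^+}$, $X^-\sim\mu_{f^-}$ and $Y\sim\pi_h$ such that, almost
surely,
\begin{equation}
\label{eq:coupling}
 \abs{X_v^+-X_v^-}\leq2Y_v\qquad\text{for all }v\in V.
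\end{equation}
In particular, for every $o\in V$,
\begin{equation}
\label{eq:means}
 \abs{m_o(f^+)-m_o(f^-)}\leq2\bar m_o(h).
\end{equation}
\end{theorem}

\begin{remark}
Take $N=1$, $J=K$, $f^\pm=g\pm h$, and $\nu_v=\theta_v$ as in
Proposition~\ref{prop:examples}(a). Then \eqref{eq:means} is
\cite[Theorem~1.3]{Ho26}. By (d), an $O(N)$ model with $\varphi^4$ or radial
sinh-Gordon potential is dominated by the scalar model with the same
potential. For the asymmetric potential $P(x)=e^{2x}+2e^{-x}$, the largest
choice in \eqref{eq:modulus} is $U'(z)=3(4\cosh z)^{1/3}\sinh z$ for
$z\geq0$.

Condition \eqref{eq:dom} is the one-vertex case of \eqref{eq:means} with
mass terms added to both models. For bounded spins it is therefore
necessary and sufficient for the theorem to hold on all graphs and with all
such mass terms.
\end{remark}

\begin{corollary}
\label{cor:cov}
In the setting of Theorem~\ref{thm:main}, for every field $f$ and all
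$o,v\in V$, the covariance matrix of $x_o$ and $x_v$ under $\mu_f$ satisfies
\[
 \norm{\Cov_f(x_o,x_v)}\leq\int z_oz_v\,\bar\mu_0(\dd z).
\]
\end{corollary}

\begin{proof}
Obtain $f^\pm$ from $f$ by adding $\pm\eta\xi$ at $v$, where $\xi$ is a unit
vector. Apply \eqref{eq:means} with $h=\eta e_v$ and differentiate at
$\eta=0$. Differentiation under the integral is allowed because $Z$ and
$\bar Z$ are finite everywhere.
\end{proof}

When the reference spins are Ising spins, no linear structure is needed.

\begin{theorem}[Extremality of the Ising model]
\label{thm:general}
For $v\in V$, let $\nu_v$ be a probability measure on a compact metric space
$\Omega_v$. Let $\Phi_{uv}(x,y)=\Phi_{vu}(y,x)$ and $\phi_v(x)$ be continuous
real functions with
\begin{gather}
\label{eq:cross}
 \Phi_{uv}(x,y)-\Phi_{uv}(x',y)-\Phi_{uv}(x,y')+\Phi_{uv}(x',y')\leq4K_{uv}
 \quad\text{for all }x,x',y,y',\\
 \max\phi_v-\min\phi_v\leq4h_v.\notag
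\end{gather}
Define probability measures
\[
 \mu^-\propto e^{\sum_{u<v}\Phi_{uv}(x_u,x_v)}\prod_v\nu_v(\dd{x_v}),
 \qquad \mu^+\propto e^{\sum_v\phi_v(x_v)}\mu^-.
\]
Let $\mathcal C$ be the ghost cluster of the $\pm1$ Ising model with
couplings $K$ and field $h$. Then $X^\pm\sim\mu^\pm$ and $\mathcal C$ can be
coupled so that $X_v^+=X_v^-$ for all $v\notin\mathcal C$.
\end{theorem}

Let $\beta_c$ be the critical inverse temperature of the nearest-neighbor
Ising model on $\mathbb Z^d$, $d\geq2$.

\begin{corollary}
\label{cor:lattice}
Consider a spin system on $\mathbb Z^d$ with compact metric spin spaces,
arbitrary single-site measures, and continuous nearest-neighbor interactions
satisfying \eqref{eq:cross} with $K_{uv}=\beta$. If $\beta\leq\beta_c$, it
has at most one Gibbs measure.

If $\beta<\beta_c$, there are $C,c>0$, depending only on $\beta$ and $d$,
with the following property. Let $\Delta\subset\Lambda$ be finite, and take
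two boundary conditions outside $\Lambda$ that differ only on a set
$\Gamma$. Then the two laws of the spins in $\Delta$ are within total
variation distance $C\abs\Delta e^{-c\operatorname{dist}(\Delta,\Gamma)}$.
\end{corollary}

\begin{proof}
Changing the boundary condition is a perturbation as in
Theorem~\ref{thm:general}, with $h_u$ equal to $\beta$ times the number of
neighbors of $u$ in $\Gamma$. By \eqref{eq:ES}, the distance is at most
$\sum_{o\in\Delta}\bar m_o(h)$. Let $r$ be the $\ell^\infty$ distance from
$\Delta$ to $\Gamma$. By Griffiths' monotonicity in couplings and fields,
each term is at most the Ising magnetization at the center of
$\{\abs x_\infty<r\}$ with plus boundary condition. As $r\to\infty$, this
magnetization tends to zero for $\beta\leq\beta_c$ \cite{Yan52,ADS15}, and
it does so exponentially for $\beta<\beta_c$ \cite{DRT19}.
\end{proof}

The corollary covers, for example, spin glasses and Potts models in
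arbitrary fields. The Ising model itself shows that $\beta_c$ cannot be
increased.

Finally, we return to \eqref{eq:dss} with the same model on both sides. The
class $\mathcal G_-$ is recalled in Section~\ref{sec:counter}. Ferromagnets
with single-site measures in $\mathcal G_-$ satisfy the GHS inequality on
every graph \cite[Theorem~1.1]{EMN76}.

\begin{theorem}[Failure in $\mathcal G_-$]
\label{thm:counter}
There are a two-vertex ferromagnet with both single-site measures in
$\mathcal G_-$, and a field $g$, such that $\Var_g(x_1)>\Var_0(x_1)$. Hence
\eqref{eq:dss} fails for $o=1$ and $h=\eta e_1$ when $\eta>0$ is small.
\end{theorem}

We do not characterize the even measures that satisfy \eqref{eq:dss} on all
graphs when stability under mass terms is not required. In particular, we
leave open the case of
$p\delta_0+\frac{1-p}2(\delta_{-1}+\delta_1)$ with $\frac12<p\leq\frac23$.

\section{One-site domination and the ghost cluster}

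We first prove the elementary parts of Proposition~\ref{prop:examples}.
Sufficiency in (c) needs the maximum principle and is proved in
Section~\ref{sec:potentials}.

\begin{proof}[Proof of Proposition~\ref{prop:examples}, except sufficiency in (c)]
(a) The stated class is closed under symmetric restriction and under adding
$tz^2/2$ to $U$, so we may take $a<\infty$. The one-site GHS inequality
\cite[Theorems~1.1 and~1.2]{EMN76} says that the odd function $m^\theta_Q$
is concave on $[0,\infty)$, for each $Q\geq0$. Its derivative is thus even
and nonincreasing on $[0,\infty)$. Among intervals of a given length, the
centered one maximizes the integral of this derivative. This proves
\eqref{eq:dom} for $Q=t$. For $s\geq0$ we have
$\partial_tm^\theta_t(s)=-\frac12\Cov(\abs z\tanh(s\abs z),z^2)\leq0$, which
gives the case $Q\geq t$.

(b) Put $s=\frac12\abs{f^+-f^-}$. The log-likelihood ratio of the two tilted
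measures oscillates by at most $4Rs$, so the odds of any event differ by a
factor at most $e^{4Rs}$. The total variation distance is then at most
$\tanh(Rs)$. The means differ by at most $2R\tanh(Rs)=2m^\theta_t(s)$.

(c) For necessity, restrict $\nu$ to a ball of radius
$M>\max\{\abs x,\abs y\}$ and $\theta$ to $[-M,M]$. The substitution
$x+\xi/\sqrt t$ in the integrals gives
$m^\nu_{tI}(tx)=x-\nabla P(x)/t+o(1/t)$ as $t\to\infty$. The same expansion
holds at $y$, and for $\theta$ at $\frac12\abs{x-y}$. Insert these in
\eqref{eq:dom} with $Q=tI$, $f^+=tx$ and $f^-=ty$. The terms of order $1/t$
give \eqref{eq:modulus}.

(d) By convexity, $U'(r)=U''(0)r+\int(r-c)_+\,\kappa(\dd c)$ for $r\geq0$,
with a positive measure $\kappa$ on $(0,\infty)$. Condition
\eqref{eq:modulus} is linear in $U$, and the linear term gives equality. For
$U'(r)=(r-c)_+$ we have $\nabla P(x)=x-\Pi x$, where $\Pi$ is the projection
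onto the ball of radius $c$. The claim follows from
$\abs{\Pi x-\Pi y}\leq\min\{\abs{x-y},2c\}$.
\end{proof}

Definition~\ref{def:dom} has the following stability property for compactly
supported measures, up to normalization:
\begin{equation}
\label{eq:stable}
 \theta\text{ dominates }\nu,\quad Q\geq tI\geq0
 \quad\Longrightarrow\quad
 e^{-tz^2/2}\theta\text{ dominates }e^{-x\cdot Qx/2}\nu.
\end{equation}
We use the FKG inequality \cite{FKG71} only for the reference ferromagnet.
For spins bounded by $M$ it gives, at every field,
\begin{equation}
\label{eq:fkg}
 0\leq\partial_{h_v}\bar m_o(h)\leq M^2,
\end{equation}
since this derivative is the covariance of $z_o$ and $z_v$.

\begin{lemma}
\label{lem:edge}
Let $k\geq0$ with $k_v=0$, and let $\vartheta$ be the law of $z_v$ under
$\bar\mu_k$. For $q\geq0$,
\begin{equation}
\label{eq:edge}
 \pi_{k+qe_v}
 =\frac{\int\big[2\sinh(qz)\indic_{\{z>0\}}\,\pi_z^{\op}
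   +e^{-q\abs z}\,\pi_z^{\cl}\big]\,\vartheta(\dd z)}
  {\int e^{qz}\,\vartheta(\dd z)}.
\end{equation}
The probability measures $\pi_z^{\op}$ and $\pi_z^{\cl}$ depend neither on
$q$ nor on $\theta_v$. Under $\pi_z^{\op}$ we have $Y_v=z$, and the other
coordinates have the law $\pi$ of the model on $V\setminus\{v\}$ with field
$(k_u+K_{uv}z)_u$.
\end{lemma}

\begin{proof}
Condition on $z_v=z$ and on whether the ghost edge at $v$ is open or closed.
The two weights are $e^{qz}(1-e^{-2qz})_+$ and $e^{qz}\min\{1,e^{-2qz}\}$.
In both cases the other spins see the field $k_u+K_{uv}z$. If the edge is
open, then $z>0$ and $v$ can be merged with the ghost. A vertex $u$ then has
an open edge to the merged vertex with probability
$(1-e^{-2(k_u+K_{uv}z)z_u})_+$.
\end{proof}

\section{Rank-one interpolation and a two-point maximum principle}

\subsection{Truncation}

It is enough to prove Theorem~\ref{thm:main} for bounded spins. Restricting
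all single-site measures to balls of radius $M$ amounts to conditioning
$\mu_{f^\pm}$ and $\bar\mu_h$ on events whose probabilities tend to one.
Hence the three laws in the theorem converge in total variation as
$M\to\infty$. The couplings of the restricted models are tight, and every
limit point satisfies the closed condition \eqref{eq:coupling}. Taking
expectations and using \eqref{eq:ES} gives \eqref{eq:means}.

In Sections~\ref{sec:means} and~\ref{sec:coupling}, all spins are therefore
bounded by $M$. For bounded spins we prove \eqref{eq:means} first and then
deduce \eqref{eq:coupling}.

\subsection{Propagation of the comparison}

Let $w_v$ be $N\times N$ matrices, let $\bar w_v\geq\norm{w_v}$, and put
$S=\sum_v\bar w_v$. For $o\in V$, consider smooth functions
\[
 m_o^\pm:[0,T]\times\R^N\to\R^N,\qquad
 m_o^0:[0,T]\times[0,\infty)\to\R,
\]
of at most linear growth in space, uniformly in time. Assume that
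\begin{equation}
\label{eq:flow}
 \begin{aligned}
 \partial_tm_o^\pm&=\tfrac12\Delta m_o^\pm+(b^\pm\cdot\nabla)m_o^\pm,
 &\qquad b^\pm&=\sum_vw_v^{\mathsf T}m_v^\pm,\\
 \partial_tm_o^0&=\tfrac12\partial_q^2m_o^0+b^0\,\partial_qm_o^0,
 &\qquad b^0&=\sum_v\bar w_vm_v^0.
 \end{aligned}
\end{equation}
Define the deficit
\[
 D_o(t,a^+,a^-)=2m_o^0\big(t,\tfrac12\abs{a^+-a^-}\big)
 -\abs{m_o^+(t,a^+)-m_o^-(t,a^-)}.
\]

\begin{lemma}[Two-point maximum principle]
\label{lem:max}
Suppose that $0\leq\partial_qm_o^0(t,q)\leq c(t)$ for a continuous function
$c$. Let $\eta\geq0$. If $D_o(0,\cdot,\cdot)\geq-\eta$ and
$D_o(t,a,a)\geq0$ for all $o$, $t$ and $a$, then
\[
 D_o(t,a^+,a^-)\geq-\eta\exp\Big(S\int_0^tc\Big)
 \qquad\text{for all }o,\ t,\ a^\pm.
\]
\end{lemma}

\begin{proof}
Put $\rho=1+\abs{a^+}^2+\abs{a^-}^2$ and
\[
 \chi=\eta\exp\Big(S\int_0^tc\Big)+\delta e^{At}\rho,
\]
where $\delta>0$ and $A$ is chosen below. The functions $D_o+\chi$ are
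positive at $t=0$, on the diagonal $a^+=a^-$, and outside a compact set. If
they are not all positive everywhere, one of them has a first zero. This
occurs at a time $t_*>0$ and a point with $a^+\neq a^-$, where
$D_v\geq-\chi$ for all $v$.

At this point choose a unit vector $\xi$ with
$\xi\cdot(m_o^+-m_o^-)=\abs{m_o^+-m_o^-}$. Also choose an orthonormal basis
$\omega_1,\dots,\omega_N$ with $\omega_1=(a^+-a^-)/\abs{a^+-a^-}$. Keep
these vectors fixed and set
\[
 \widetilde D=2m_o^0-\xi\cdot(m_o^+-m_o^-)\geq D_o.
\]
Let $\partial_1$ be the derivative in the variables $(a^+,a^-)$ along
$(\omega_1,-\omega_1)$. For $i\geq2$, let $\partial_i$ be the derivative
along $(\omega_i,\omega_i)$. Define
\[
 \mathcal L=\frac12\sum_i\partial_i^2
 +b^+(t,a^+)\cdot\nabla_{a^+}+b^-(t,a^-)\cdot\nabla_{a^-}.
\]
The function $\widetilde D+\chi$ is smooth near the contact point, vanishes
there, and is nonnegative for $t\leq t_*$. Therefore
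$(\partial_t-\mathcal L)(\widetilde D+\chi)\leq0$ at that point.

On the other hand, $\partial_t-\mathcal L$ annihilates
$\xi\cdot m_o^\pm$ by \eqref{eq:flow}. Starting from the contact point,
$q=\frac12\abs{a^+-a^-}$ moves at unit speed along the first direction and
is constant along the others. Hence
\[
 (\partial_t-\mathcal L)\widetilde D
 =\partial_qm_o^0\,\big[2b^0-\omega_1\cdot(b^+-b^-)\big]
 \geq\partial_qm_o^0\sum_v\bar w_vD_v\geq-cS\chi.
\]
By linear growth,
$\mathcal L\rho=2N+2b^+\cdot a^++2b^-\cdot a^-\leq C\rho$ for a constant $C$
that does not depend on the point. With $A>C+S\max c$ we obtain
\[
 (\partial_t-\mathcal L)(\widetilde D+\chi)
 \geq\delta e^{At}(A-C-cS)\rho>0.
\]
This contradiction shows that $D_o>-\chi$ everywhere. Now let $\delta$ tend
to zero.
\end{proof}

\subsection{Comparison of magnetizations}
\label{sec:means}

\begin{proposition}
\label{prop:means}
For bounded spins, the assumptions of Theorem~\ref{thm:main} imply
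\eqref{eq:means}.
\end{proposition}

We induct lexicographically on $(n,p)$, where $n=\abs V$ and $p$ is the
number of positive coordinates of $h$. The induction hypothesis covers all
pairs of models that satisfy the assumptions. If $p=0$, both sides of
\eqref{eq:means} vanish. If $n=1$, the claim follows from \eqref{eq:dom} and
\eqref{eq:fkg}.

Let $n\geq2$, pick $v$ with $h_v>0$, and put $k=h-h_ve_v$. Let $g^\pm$ be
$f^\pm$ with the entry at $v$ set to zero. For $\varepsilon>0$, take
\[
 w_v=\varepsilon^{-1/2}I,\quad \bar w_v=\varepsilon^{-1/2},\qquad
 w_u=\varepsilon^{1/2}J_{uv},\quad
 \bar w_u=\varepsilon^{1/2}K_{uv}\quad(u\neq v).
\]
Write $y=\sum_uw_u^{\mathsf T}x_u\in\R^N$ and
$\bar y=\sum_u\bar w_uz_u$. For $0\leq t\leq1$, let $m_o^\pm(t,a)$ be the
mean of $x_o$ under the weight
\[
 \exp\Big\{\sum_{\substack{u<\ell\\u,\ell\neq v}}x_u\cdot J_{u\ell}x_\ell
 +g^\pm\cdot x+a\cdot y+\frac t2\abs y^2
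 -\frac12\sum_u\bar w_u^2\abs{x_u}^2\Big\}\prod_u\nu_u(\dd{x_u}).
\]
Let $m_o^0(t,q)$ be the mean of $z_o$ under the weight
\[
 \exp\Big\{\sum_{\substack{u<\ell\\u,\ell\neq v}}K_{u\ell}z_uz_\ell
 +k\cdot z+q\bar y+\frac t2\bar y^2
 -\frac12\sum_u\bar w_u^2z_u^2\Big\}\prod_u\theta_u(\dd{z_u}).
\]
These weights solve the heat equation in $(t,a)$ and in $(t,q)$,
respectively. Taking ratios of integrals gives \eqref{eq:flow}. By
\eqref{eq:fkg}, $0\leq\partial_qm_o^0\leq M^2S$.

At each time, the two models satisfy the assumptions of
Theorem~\ref{thm:main}. The coupling between $u$ and $v$ is $tJ_{uv}$,
against $tK_{uv}$ in the reference. For $u,\ell\neq v$ we have
\[
 \norm{J_{u\ell}+tw_uw_\ell^{\mathsf T}}\leq K_{u\ell}+t\bar w_u\bar w_\ell.
\]
The mass term at $u$ is
$\bar w_u^2I-tw_uw_u^{\mathsf T}\geq(1-t)\bar w_u^2I$, so \eqref{eq:stable}
applies. Finally, with $q=\frac12\abs{a^+-a^-}$, the fields satisfy
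\[
 \abs{(g_u^++w_ua^+)-(g_u^-+w_ua^-)}\leq2(k_u+q\bar w_u)\qquad(u\in V).
\]

\paragraph{Time zero.}
The vertex $v$ has no couplings in either model. The cases of one vertex and
of $n-1$ vertices give $D_o(0,\cdot,\cdot)\geq0$ for all $o$.

\paragraph{The diagonal.}
When $a^+=a^-$, the reference field is $k$, which has $p-1$ positive
coordinates. The induction hypothesis gives $D_o(t,a,a)\geq0$.

\paragraph{Passage to the limit.}
Lemma~\ref{lem:max} with $\eta=0$ shows that $D_o\geq0$. Take $t=1$ and
$a^\pm=\varepsilon^{1/2}f_v^\pm$. Since $m_o^0$ is nondecreasing in $q$,
\[
 \abs{m_o^+(1,\varepsilon^{1/2}f_v^+)-m_o^-(1,\varepsilon^{1/2}f_v^-)}
 \leq2m_o^0(1,\varepsilon^{1/2}h_v).
\]
At these parameters the three exponents differ from those of $\mu_{f^\pm}$
and $\bar\mu_h$ by $O(\varepsilon)$, uniformly in the spins. Letting
$\varepsilon\downarrow0$ proves Proposition~\ref{prop:means}.\hfill$\square$

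\subsection{Completion of the proof of Proposition~\ref{prop:examples}}
\label{sec:potentials}

Assume \eqref{eq:modulus}. This condition survives adding $x\cdot Qx/2$ to
$P$ and $tz^2/2$ to $U$ when $Q\geq tI$. So it suffices to prove
\eqref{eq:dom} with $Q=0$ and $t=0$, for the restrictions to
$B_M=\{\abs x\leq M\}$ and $[-M,M]$. Let $L$ bound $\norm{\nabla^2P}$ and
$\abs{U''}$ on these sets.

\paragraph{Minimizers.}
For $\lambda>L$, let $p_\lambda(a)$ be the unique minimizer of
$P(y)+\frac\lambda2\abs{y-a}^2$ over $B_M$. Define $\bar p_\lambda$ from $U$
and $[-M,M]$ in the same way. Adding the first-order conditions for
$y^\pm=p_\lambda(a^\pm)$ gives
\[
 \big(\nabla P(y^+)-\nabla P(y^-)\big)\cdot(y^+-y^-)+\lambda\abs{y^+-y^-}^2
 \leq\lambda(a^+-a^-)\cdot(y^+-y^-).
\]
Thus $p_\lambda$ is Lipschitz, and so is $\bar p_\lambda$. By
\eqref{eq:modulus}, the number $s=\frac12\abs{y^+-y^-}\leq M$ satisfies
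$U'(s)+\lambda s\leq\frac\lambda2\abs{a^+-a^-}$. The largest $s\in[0,M]$
with this property is $\bar p_\lambda(\frac12\abs{a^+-a^-})$. Hence
\begin{equation}
\label{eq:prox}
 \abs{p_\lambda(a^+)-p_\lambda(a^-)}
 \leq2\bar p_\lambda\big(\tfrac12\abs{a^+-a^-}\big).
\end{equation}

\paragraph{Regularization.}
Fix $R>L$ and put
$P_R(x)=\min_{y\in B_M}\{P(y)+\frac R2\abs{y-x}^2\}$. Define $U_R$
analogously. Then $\nabla P_R(x)=R(x-p_R(x))$ and
$U_R'(z)=R(z-\bar p_R(z))$ are Lipschitz, say with constant $L_R$. For large
$T$ and $0\leq t\leq T$, let $m^+(t,a)=m^-(t,a)$ and $m^0(t,q)$ be the means
of the densities proportional to
\[
 e^{-P_R(x)-(T-t)\abs x^2/2+a\cdot x}
 \qquad\text{and}\qquad
 e^{-U_R(z)-(T-t)z^2/2+qz}.
\]
They solve \eqref{eq:flow} with one index, $w=I$ and $\bar w=1$. Integration
by parts gives $(R+T-t)m^\pm=a+R\,\E p_R(x)$, and similarly for $m^0$, so
they grow at most linearly. The deficit vanishes on the diagonal.

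Write the second density as $e^{-H}$, and let $z_*$ minimize $H$. Then
$\E[(z-z_*)H'(z)]=1$. The quantity $(z-z_*)H'(z)$ is at least
$(T-t-L_R)(z-z_*)^2$. It is also at least $\frac R2(z-z_*)^2-2RM^2$, because
$\abs{\bar p_R}\leq M$. Consequently
\[
 0\leq\partial_qm^0=\Var(z)\leq
 c(t):=\min\Big\{\frac2R+4M^2,\ \frac1{(T-t-L_R)_+}\Big\},
 \qquad \int_0^Tc\leq\log T+O(1).
\]

\paragraph{The initial error.}
At $t=0$, the mode of the first density is
\[
 x_*=\frac{a+Rp_\lambda(a/T)}{R+T},\qquad \lambda=\frac{RT}{R+T},
\]
where $\lambda>L$ for large $T$. The mode of the second density is given by
the same formula with $\bar p_\lambda$. By \eqref{eq:prox}, the deficit
computed from modes instead of means is nonnegative. Integration by parts
gives
\[
 T(m^\pm-x_*)=-\E\big[\nabla P_R(x)-\nabla P_R(x_*)\big],\qquad
 \E\abs{x-x_*}^2\leq\frac N{T-L_R}.
\]
So means and modes differ by $O(T^{-3/2})$, uniformly in $a$, and likewise
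in $q$. Lemma~\ref{lem:max} now yields $D(T,\cdot,\cdot)\geq-O(T^{-1/2})$.
The left side does not depend on $T$, so it is nonnegative.

As $R\to\infty$, $P_R$ increases to $P$ on $B_M$ and to $\infty$ elsewhere.
The same holds for $U_R$. Dominated convergence gives
\eqref{eq:dom}.\hfill$\square$

\section{Completion of the proof of Theorem~\ref{thm:main}}
\label{sec:coupling}

Consider all probability measures on the compact set
\[
 \big\{(x^+,x^-,y):\abs{x_v^\pm}\leq M,\ 0\leq y_v\leq M,\
 \abs{x_v^+-x_v^-}\leq2y_v\text{ for all }v\big\}.
\]
Let $\mathcal K$ be the set of their triples of marginals. It is convex and
weakly compact. By the Hahn--Banach theorem, it contains the expectation of
any random element of $\mathcal K$. We show that
$(\mu_{f^+},\mu_{f^-},\pi_h)\in\mathcal K$, again by induction on $(n,p)$.
If $p=0$, which includes the case of no vertices, take $X^+=X^-$ and $Y=0$.

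Otherwise fix $v$ with $h_v>0$. Obtain $\mu^\pm_{t,a}$ from $\mu_{f^\pm}$ by
replacing $f_v^\pm$ with $a$ and multiplying $\nu_v$ by $e^{-t\abs x^2/2}$.
Obtain $\bar\mu_{t,q}$ and $\pi_{t,q}$ by replacing $h_v$ with $q$ and
multiplying $\theta_v$ by $e^{-tz^2/2}$. In this section, $b^\pm(t,a)$ and
$b^0(t,q)$ denote the corresponding means of the spin at $v$.
Proposition~\ref{prop:means} and \eqref{eq:stable} give
\begin{equation}
\label{eq:drift}
 \abs{b^+(t,a^+)-b^-(t,a^-)}\leq2b^0\big(t,\tfrac12\abs{a^+-a^-}\big).
\end{equation}
For bounded measurable $F$ we have
\begin{equation}
\label{eq:backward}
 \big(\partial_t+\tfrac12\Delta+b^\pm\cdot\nabla\big)\mu^\pm_{t,a}(F)=0,
 \qquad
 \big(\partial_t+\tfrac12\partial_q^2+b^0\partial_q\big)\pi_{t,q}(F)=0
 \quad(q>0).
\end{equation}
Indeed, each quantity is a ratio of two solutions of the backward heat
equation, and the drift is the logarithmic gradient of the denominator. For
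$\pi_{t,q}$ this follows from \eqref{eq:edge} with $\vartheta$ multiplied by
$e^{-tz^2/2}$.

\paragraph{The coupled processes.}
Fix $0<\eta<h_v$ and put
$\omega=(a^+-a^-)/\max\{\abs{a^+-a^-},2\eta\}$. Let $W$ and $\widetilde W$
be independent Brownian motions in $\R$ and $\R^N$. Consider
\[
 \begin{aligned}
 \mathrm da_t^\pm&=b^\pm(t,a_t^\pm)\dd t\pm\omega_t\dd{W_t}
 +(I-\omega_t\omega_t^{\mathsf T})^{1/2}\dd{\widetilde W_t},
 &\quad a_0^\pm&=f_v^\pm,\\
 \mathrm dq_t&=b^0(t,q_t)\dd t+\mathrm dW_t,&\quad q_0&=h_v.
 \end{aligned}
\]
The coefficients are bounded and continuous, so a weak solution exists. By
L\'evy's characterization, the noise driving each of $a^\pm$ is a standard
Brownian motion. Let $\tau$ be the first time at which $q_t=\eta$. We claim
that
\begin{equation}
\label{eq:order}
 r_t:=\tfrac12\abs{a_t^+-a_t^-}\leq q_t\qquad(t\leq\tau).
\end{equation}
On a time interval where $r>q\geq\eta$, the vector $\omega$ is a unit vector
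and the noise in $a^+-a^-$ is parallel to it. It\^o's formula gives
$\mathrm dr=\frac12\omega\cdot(b^+-b^-)\dd t+\mathrm dW$. On such an
interval, by \eqref{eq:drift} and \eqref{eq:fkg},
\[
 \frac{\mathrm d}{\mathrm dt}(r-q)\leq b^0(t,r)-b^0(t,q)\leq M^2(r-q).
\]
Since $r_0\leq q_0$, the difference $r-q$ vanishes at the start of any
maximal interval of this kind. Gronwall's lemma rules out such intervals,
which proves \eqref{eq:order}.

By \eqref{eq:backward}, the triple
$\mathcal T_t=(\mu^+_{t,a_t^+},\mu^-_{t,a_t^-},\pi_{t,q_t})$, stopped at
$\tau$ and tested against bounded functions, is a bounded martingale. We
now identify its terminal value.

\paragraph{The case $\tau=\infty$.}
By Girsanov's theorem, $a^\pm$ has the law of $f_v^\pm+tX_v+B_t$, where
$X\sim\mu_{f^\pm}$ and $B$ is an independent Brownian motion. In that
representation, $\mu^\pm_{t,a_t^\pm}$ is the conditional law of $X$ given
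the path up to time $t$. Hence, almost surely, $a_t^\pm/t$ has a limit
$\xi^\pm$, and $\mu^\pm_{t,a_t^\pm}$ converges weakly to
$\mu_{f^\pm}(\,\cdot\mid x_v=\xi^\pm)$. In the same way $q_t/t$ has a limit
$\zeta$, and the law of $z_v$ under $\bar\mu_{t,q_t}$ converges to
$\delta_\zeta$.

A Brownian motion with nonpositive drift started at $h_v$ hits $\eta$. Thus
$\zeta>0$ almost surely on $\{\tau=\infty\}$, and $q_t\to\infty$ there. The
probability that the ghost edge at $v$ is closed, which is the mean of
$\min\{1,e^{-2q_tz_v}\}$ under $\bar\mu_{t,q_t}$, then tends to zero. Since
$z\mapsto\pi_z^{\op}$ is weakly continuous, $\pi_{t,q_t}$ converges to
$\pi_\zeta^{\op}$. By \eqref{eq:order}, $\abs{\xi^+-\xi^-}\leq2\zeta$. The
fields on the remaining vertices therefore satisfy
\[
 \abs{(f_u^++J_{uv}\xi^+)-(f_u^-+J_{uv}\xi^-)}\leq2(h_u+K_{uv}\zeta).
\]
Lemma~\ref{lem:edge} and the induction hypothesis for $n-1$ vertices show
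that $\mathcal T_\infty\in\mathcal K$.

\paragraph{The case $\tau<\infty$.}
Here $q_\tau=\eta$ and $\abs{a_\tau^+-a_\tau^-}\leq2\eta$. Each component of
$\mathcal T_\tau$ is within total variation distance $O(M\eta)$ of the
corresponding component of
\[
 \big(\mu^+_{\tau,a_\tau^+},\ \mu^-_{\tau,a_\tau^+},\ \pi_{\tau,0}\big),
\]
with an absolute implied constant. In this triple the two fields agree at
$v$, and the reference field has $p-1$ positive coordinates. It lies in
$\mathcal K$ by \eqref{eq:stable} and the induction hypothesis.

Optional stopping gives $(\mu_{f^+},\mu_{f^-},\pi_h)=\E\mathcal T_\tau$.
This triple is therefore within $O(M\eta)$ of $\mathcal K$ for every small
$\eta$. Since $\mathcal K$ is closed, the theorem follows.\hfill$\square$

\section{Arbitrary spin spaces}
\label{sec:general}

We prove Theorem~\ref{thm:general} by the same induction on $(n,p)$. As in
Section~\ref{sec:coupling}, the triples of laws that admit the required
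coupling are closed under mixtures. We identify $\mathcal C$ with its
indicator function $Y$. If $p=0$, then $\mu^+=\mu^-$.

Otherwise fix $v$ with $h_v>0$ and put $k=h-h_ve_v$. For Ising spins,
\eqref{eq:edge} reads
\begin{equation}
\label{eq:ising-edge}
 \pi_h=\frac1{\bar\lambda}\,\pi_k+\Big(1-\frac1{\bar\lambda}\Big)\pi_1^{\op},
 \qquad
 \bar\lambda=1+(e^{2h_v}-1)\,\frac{1+\bar m_v(k)}2.
\end{equation}
We look for decompositions of $\mu^\pm$ with the same weights.

\paragraph{The common part.}
For $\gamma\in[\min\phi_v,\max\phi_v]$, put $\psi=\phi_v(x_v)-\gamma$, with
positive and negative parts $\psi_\pm$. Define probability measures
$\widetilde\mu^\pm\propto e^{-\psi_\pm}\mu^\pm$, so that
\[
 \mu^\pm=\frac{e^{\psi_\pm}}{\lambda^\pm}\,\widetilde\mu^\pm,
 \qquad \lambda^\pm=\widetilde\mu^\pm(e^{\psi_\pm})\geq1.
\]
Both $\widetilde\mu^+$ and $\widetilde\mu^-$ have the single-site weight
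$e^{-\psi_-}\nu_v$ at $v$. By the induction hypothesis for $p-1$, the triple
$(\widetilde\mu^+,\widetilde\mu^-,\pi_k)$ admits the required coupling. In
this coupling the spins at $v$ differ with probability at most
$\bar m_v(k)$, by \eqref{eq:ES}. Therefore
\begin{equation}
\label{eq:tv}
 \widetilde\mu^+(\psi>0)+\widetilde\mu^-(\psi<0)\leq1+\bar m_v(k).
\end{equation}

We have $\lambda^-=1$ at the left endpoint of the range of $\gamma$, and
$\lambda^+=1$ at the right endpoint. By continuity we can choose $\gamma$
with $\lambda^+=\lambda^-=:\lambda$. We claim that
$\lambda\leq\bar\lambda$, and may assume $\lambda>1$. Put
$\alpha_\pm=\max\psi_\pm$. Then $\alpha_\pm>0$,
$\alpha_++\alpha_-\leq4h_v$, and
\[
 \lambda-1\leq(e^{\alpha_\pm}-1)\,\widetilde\mu^\pm(\pm\psi>0).
\]
The function $\alpha\mapsto1/(e^\alpha-1)$ is convex and decreasing on
$(0,\infty)$. Together with \eqref{eq:tv}, this gives
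\[
 \frac{2(\lambda-1)}{e^{2h_v}-1}
 \leq\frac{\lambda-1}{e^{\alpha_+}-1}+\frac{\lambda-1}{e^{\alpha_-}-1}
 \leq1+\bar m_v(k),
\]
which is the claim.

\paragraph{The remainder.}
It follows that
\begin{equation}
\label{eq:split}
 \mu^\pm=\frac1{\bar\lambda}\,\widetilde\mu^\pm
 +\Big(1-\frac1{\bar\lambda}\Big)\rho^\pm
\end{equation}
for probability measures $\rho^\pm$. The density of $\rho^\pm$ with respect
to $\mu^\pm$ depends only on $x_v$. Thus $\rho^\pm$ is a mixture of the
conditional laws $\mu^\pm(\,\cdot\mid x_v=s^\pm)$.

For any $s^+$ and $s^-$, these two conditional laws form a pair as in the
theorem on $V\setminus\{v\}$. The perturbation at $u$ is
$\phi_u+\Phi_{uv}(\cdot,s^+)-\Phi_{uv}(\cdot,s^-)$. By \eqref{eq:cross}, it
oscillates by at most $4(h_u+K_{uv})$. The induction hypothesis for $n-1$
vertices and Lemma~\ref{lem:edge} couple the two laws with $\pi_1^{\op}$,
under which $v\in\mathcal C$. Mixing over $s^\pm$ couples
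$(\rho^+,\rho^-,\pi_1^{\op})$. Combining \eqref{eq:ising-edge} and
\eqref{eq:split} finishes the induction.\hfill$\square$

\section{A counterexample in the class \texorpdfstring{$\mathcal G_-$}{G-}}
\label{sec:counter}

Let $\nu$ be an even probability measure with
$\int e^{\kappa x^2}\nu(\dd x)<\infty$ for some $\kappa>0$. Let $x\in\R^4$
have independent coordinates with law $\nu$, and put
\[
 \zeta=\mathsf Bx,\qquad
 \mathsf B=\frac12\begin{pmatrix}
 1&1&1&1\\-1&1&-1&1\\-1&-1&1&1\\-1&1&1&-1
 \end{pmatrix}.
\]
Following \cite{EMN76}, $\nu$ belongs to $\mathcal G_-$ if
$\E\prod_i\zeta_i^{n_i}\geq0$ for all integers $n_1,\dots,n_4\geq0$. The
class contains the Ising measure. Our example is
\begin{equation}
\label{eq:example}
 \nu\propto\delta_{-a}+\delta_a+c\,(\delta_{-b}+\delta_b),\qquad
 a=1+\varepsilon,\quad b=1-\varepsilon,\quad
 c=e^{39\varepsilon},\quad \varepsilon=2^{-20}.
\end{equation}

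\begin{lemma}
\label{lem:member}
The measure \eqref{eq:example} belongs to $\mathcal G_-$.
\end{lemma}

\begin{proof}
The map $x\mapsto-x$ and the double transpositions of the coordinates of $x$
generate all changes of sign of an even number of coordinates of $\zeta$.
So a moment vanishes unless all $n_i$ have the same parity. Only the case of
odd $n_i$ needs proof. Put $n=\sum_in_i$.

Write $x_j=\sigma_j(1+\varepsilon\xi_j)$ with $\sigma,\xi\in\{\pm1\}^4$. The
pair $(\sigma,\xi)$ has unnormalized weight $c^{\#\{j:\xi_j=-1\}}$, and
$\zeta=\mathsf B\sigma+\varepsilon\mathsf B(\sigma\xi)$, where $\sigma\xi$
is the coordinatewise product. Call a sign vector even or odd according to
the number of its negative entries. The matrix $\mathsf B$ maps the eight
even vectors to the vectors $\pm2e_i$. It maps each odd vector to a sign
vector whose entries have product $1$.

If $\sigma$ is odd, the monomial $\prod_i\zeta_i^{n_i}$ is positive for
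every $\xi$. The terms with $\xi=(1,1,1,1)$ alone contribute at least $8$.

Suppose that $\mathsf B\sigma=\pm2e_i$. If $\xi$ is even, then $\zeta$ has
at most two nonzero entries and the monomial vanishes. If $\xi$ is odd, put
$s=\frac12\sum_j\xi_j\in\{-1,1\}$. Then
$(\mathsf B(\sigma\xi))_i=\pm s$, and the monomial equals
$s(2+s\varepsilon)^{n_i}\varepsilon^{n-n_i}$. The even vectors $\sigma$
therefore contribute
\begin{equation}
\label{eq:even}
 8\sum_{i=1}^4\varepsilon^{n-n_i}
 \big[c(2+\varepsilon)^{n_i}-c^3(2-\varepsilon)^{n_i}\big].
\end{equation}
Since $(2+\varepsilon)/(2-\varepsilon)\geq e^\varepsilon$, the bracket is at
least
\[
 c^3(2-\varepsilon)^{n_i}\big(e^{(n_i-78)\varepsilon}-1\big)
 \geq-c^3\,2^{n_i}(78-n_i)_+\,\varepsilon\geq-c^3\,2^{77}\varepsilon.
\]
Now $n-n_i\geq3$ and $\varepsilon^4=2^{-80}$, so \eqref{eq:even} is at least
$-4c^3>-8$. The moment is positive.
\end{proof}

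\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $x_1$ have the single-site measure \eqref{eq:example}, let $x_2$ be an
Ising spin, and let the coupling be $J=17$. Put
\[
 L(f)=\cosh(af)+c\cosh(bf),\qquad m=L'/L,\qquad s=L''/L.
\]
Thus $m(f)$ and $s(f)$ are the first two moments of $\nu$ tilted by
$e^{fx}$.

In the field $g=(r,g_2)$, the law of $x_1$ is a mixture of the tilts by
$r+J$ and $r-J$. Varying $g_2$ produces every mixture weight in $(0,1)$. For
$\abs r<J$, choose $g_2$ so that $x_1$ has mean zero. Then, as $r\to0$,
\[
 \Var_g(x_1)=\frac{m(J-r)s(J+r)+m(J+r)s(J-r)}{m(J+r)+m(J-r)}
 =s(J)+\frac{r^2}2\,m(J)^2\Big(\frac{s'}{m^2}\Big)'(J)+O(r^4).
\]
Since $\Var_0(x_1)=s(J)$, it suffices to show that $s'/m^2$ has a positive
derivative at $17$. A direct computation gives
\[
 \frac{s'}{m^2}=\frac{L'''L-L''L'}{(L')^2}
 =\frac{4c\varepsilon\,(\varepsilon\sinh2f+\sinh2\varepsilon f)}{(L')^2}.
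\]
Half of its logarithmic derivative at $f=17$ is
\begin{equation}
\label{eq:logder}
 \frac{\cosh34+\cosh34\varepsilon}
      {\sinh34+\varepsilon^{-1}\sinh34\varepsilon}
 -\frac{L''(17)}{L'(17)}.
\end{equation}
We have $e^{34}>5.8\cdot10^{14}>500\,\varepsilon^{-2}$ and
$\varepsilon^{-1}\sinh34\varepsilon<35$. So the first fraction is at least
$1-71e^{-34}\geq1-0.15\,\varepsilon^2$.

For the second fraction, put $\varrho=a\sinh(17a)/(cb\sinh(17b))$. Using
$\cosh y=\sinh y+e^{-y}$, we find
\[
 \frac{L''(17)}{L'(17)}
 =1+\varepsilon\tanh\Big(\frac{\log\varrho}2\Big)
 +\frac{a^2e^{-17a}+cb^2e^{-17b}}{a\sinh(17a)+cb\sinh(17b)}.
\]
The last term is at most $3e^{-34}\leq0.01\,\varepsilon^2$. Also,
\[
 \log\varrho\leq2.01\,\varepsilon+34\varepsilon\coth(17b)-39\varepsilon
 \leq-2.9\,\varepsilon.
\]
Hence $L''(17)/L'(17)\leq1-1.39\,\varepsilon^2$, and \eqref{eq:logder} is
positive. This proves $\Var_g(x_1)>\Var_0(x_1)$ for small $r\neq0$. If
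\eqref{eq:dss} held with $o=1$ and $h=\eta e_1$ for arbitrarily small
$\eta>0$, dividing by $2\eta$ and passing to the limit would give the
opposite inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABBD26}
O. Abdelghani, R. Bauerschmidt, T. Bodineau, and B. Dagallier.
\newblock The Ding--Song--Sun inequality for a class of even ferromagnets.
\newblock Preprint (2026), arXiv:2609.08980.

\bibitem{ADS15}
M. Aizenman, H. Duminil-Copin, and V. Sidoravicius.
\newblock Random currents and continuity of Ising model's spontaneous
magnetization.
\newblock \emph{Communications in Mathematical Physics} \textbf{334} (2015),
719--742.

\bibitem{AC11}
B. Andrews and J. Clutterbuck.
\newblock Proof of the fundamental gap conjecture.
\newblock \emph{Journal of the American Mathematical Society} \textbf{24}
(2011), 899--916.

\bibitem{vdBM94}
J. van den Berg and C. Maes.
\newblock Disagreement percolation in the study of Markov fields.
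\newblock \emph{Annals of Probability} \textbf{22} (1994), 749--763.

\bibitem{Con24}
G. Conforti.
\newblock Weak semiconvexity estimates for Schr\"odinger potentials and
logarithmic Sobolev inequality for Schr\"odinger bridges.
\newblock \emph{Probability Theory and Related Fields} \textbf{189} (2024),
1045--1071.

\bibitem{DSS23}
J. Ding, J. Song, and R. Sun.
\newblock A new correlation inequality for Ising models with external fields.
\newblock \emph{Probability Theory and Related Fields} \textbf{186} (2023),
477--492.

\bibitem{DRT19}
H. Duminil-Copin, A. Raoufi, and V. Tassion.
\newblock Sharp phase transition for random-cluster and Potts models via
decision trees.
\newblock \emph{Annals of Mathematics} \textbf{189} (2019), 75--99.

\bibitem{ES88}
R. G. Edwards and A. D. Sokal.
\newblock Generalization of the Fortuin--Kasteleyn--Swendsen--Wang
representation and Monte Carlo algorithm.
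\newblock \emph{Physical Review D} \textbf{38} (1988), 2009--2012.

\bibitem{EZ26}
C. Efthymiou and K. Zampetakis.
\newblock On sampling diluted spin-glasses with unbounded interactions.
\newblock Preprint (2026), arXiv:2603.22432.

\bibitem{EM22}
A. El Alaoui and A. Montanari.
\newblock An information-theoretic view of stochastic localization.
\newblock \emph{IEEE Transactions on Information Theory} \textbf{68} (2022),
7423--7426.

\bibitem{Eld13}
R. Eldan.
\newblock Thin shell implies spectral gap up to polylog via a stochastic
localization scheme.
\newblock \emph{Geometric and Functional Analysis} \textbf{23} (2013),
532--569.

\bibitem{EMN76}
R. S. Ellis, J. L. Monroe, and C. M. Newman.
\newblock The GHS and other correlation inequalities for a class of even
ferromagnets.
\newblock \emph{Communications in Mathematical Physics} \textbf{46} (1976),
167--182.

\bibitem{FKG71}
C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre.
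\newblock Correlation inequalities on some partially ordered sets.
\newblock \emph{Communications in Mathematical Physics} \textbf{22} (1971),
89--103.

\bibitem{Ho26}
F.-H. Ho.
\newblock The Ding--Song--Sun inequality via a maximum principle.
\newblock Preprint (2026), arXiv:2609.10528.

\bibitem{LR86}
T. Lindvall and L. C. G. Rogers.
\newblock Coupling of multidimensional diffusions by reflection.
\newblock \emph{Annals of Probability} \textbf{14} (1986), 860--872.

\bibitem{New94}
C. M. Newman.
\newblock Disordered Ising systems and random cluster representations.
\newblock In \emph{Probability and Phase Transition (Cambridge, 1993)},
Kluwer, 1994, 247--260.

\bibitem{Yan52}
C. N. Yang.
\newblock The spontaneous magnetization of a two-dimensional Ising model.
\newblock \emph{Physical Review} \textbf{85} (1952), 808--816.

\end{thebibliography}
\end{document}
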